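# Polyanalytic Bergman kernels of arbitrary order: the sharp range of bulk universality and the limits beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haimi and Hedenmalm proved bulk universality for the Bergman kernel of $q$-analytic functions with weight $e^{-2mQ}$, for $q=2$ and locally real-analytic $Q$. We prove it for $C^2$ potentials and all orders $q=o(m)$, and show that this range is sharp. For larger $q$ we also determine the scaling limit. It is the Paley–Wiener kernel of an explicit convex set, which depends nonlocally on the potential and the domain. For each fixed $q$ we obtain the complete asymptotic expansion.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain, $Q:\Omega\to\mathbb R$ continuous, and $m>0$. Write $\Delta=\partial\bar\partial$, $dA$ for area measure, and $\mathbb D(z,r)$ for an open disc. A function is *$q$-analytic* if $f=\sum_{j<q}\bar z^jf_j$ with holomorphic $f_j$. Let $\mathcal A_{q,m}$ be the space of $q$-analytic functions in $L^2(\Omega,e^{-2mQ}dA)$, let $K_{q,m}$ be its reproducing kernel, and put
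$$\mathcal K(z,w)=K_{q,m}(z,w)e^{-mQ(z)-mQ(w)}.$$

### Previous results

The case $q=1$ is due to Tian, Catlin, Zelditch and others; see [BBS, AHM].

Haimi and Hedenmalm [HH2, Theorems 5.1 and 9.3] treat $q=2$. They assume that $Q\in C^4(\Omega)$, that $\Delta Q>0$ on $\Omega$, that $Q$ is real-analytic near the point considered, and that
$$\sup_\Omega\frac1{\Delta Q}\Delta\log\frac1{\Delta Q}<\infty. \tag{1.1}$$
They obtain the scaling limit $\pi^{-1}|2-|\xi-\eta|^2|e^{-|\xi-\eta|^2/2}$ for $|\mathcal K|$, with error $O(m^{-1/2})$. They also obtain a near-diagonal expansion, under a condition on its coefficients which they verify for the first three terms. In [HH2, §9.5] they suggest that global subharmonicity can be replaced by local contact with a subharmonic minorant.

Haimi [Ha] proves the $q=2$ limit for polynomial subspaces at real-analytic bulk points, and discusses the extension to each fixed $q$. He asks what happens when $q$ grows with the other parameters, and suggests that a Bessel kernel appears.

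For general weights I know of no earlier result with $q\to\infty$ simultaneously with $m$. Explicit kernels are known for special weights [HH1, HY], and for the Gaussian weight they give the Bessel kernel as an iterated limit [HH1]. There are related results for other spaces: Landau levels of magnetic Laplacians [Ch], and Bessel and Paley–Wiener limits for multivariate polynomials [KL, Hu].

### New results

The *bulk* $G$ is the open set of points $z_0\in\Omega$ such that:

- $Q$ is $C^2$ near $z_0$ and $\Delta Q(z_0)>0$;
- some subharmonic function $\varphi\le Q$ on $\Omega$ equals $Q$ near $z_0$.

Under the hypotheses of [HH2], $G=\Omega$. We never assume (1.1). Define the rescaled kernel
$$k^{z_0,s}(\xi,\eta)=s^2e^{-2ims\operatorname{Im}(\partial Q(z_0)(\xi-\eta))}\,\mathcal K(z_0+s\xi,z_0+s\eta).$$
The unimodular factor does not affect the associated determinantal process. Let $L^{(1)}_{q-1}$ be the Laguerre polynomial and $J_1$ the Bessel function.

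**Theorem 1 (universality for $q=o(m)$).** Let $X\subset G$ be compact. Let $m\to\infty$, and let $q=q(m)\ge1$ satisfy $q/m\to0$. Uniformly for $z,w\in X$, with $b=\Delta Q(w)$,
$$|\mathcal K(z,w)|=\frac{2mb}{\pi}\left|L^{(1)}_{q-1}(2mb|z-w|^2)\right|e^{-mb|z-w|^2}+o(qm). \tag{1.2}$$
If also $q\to\infty$, then with $s=(2qm\Delta Q(z_0))^{-1/2}$,
$$k^{z_0,s}(\xi,\eta)\to\frac{J_1(2|\xi-\eta|)}{\pi|\xi-\eta|} \tag{1.3}$$
locally uniformly in $(z_0,\xi,\eta)\in G\times\mathbb C^2$.

On the diagonal, the main term of (1.2) is $2qmb/\pi$. Section 6 shows that the condition $q=o(m)$ and the contact condition defining $G$ are both necessary.

For $\lambda\in\mathbb C$ put $e_\lambda(\xi)=e^{\lambda\bar\xi-\bar\lambda\xi}$. For a compact convex set $\Lambda$, let $PW_\Lambda\subset L^2(\mathbb C)$ consist of the functions $\int_\Lambda a(\lambda)e_\lambda\,dA(\lambda)$ with $a\in L^2(\Lambda)$. By Plancherel's theorem its reproducing kernel is $S_\Lambda(\xi-\eta)$, where
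$$S_\Lambda(\xi)=\frac1{\pi^2}\int_\Lambda e_\lambda(\xi)\,dA(\lambda).$$

**Theorem 2 (beyond the universal range).** Let $Q\in C^2(\Omega)$ be subharmonic. Let $q\to\infty$ and $m/q\to t\in[0,\infty)$. Assume either that $\Omega$ is bounded, or that $t>0$ and $\Delta Q>0$ on $\Omega$. Let $\Lambda_t(z_0)$ be the closure of
$$\left\{\int\frac{d\mu(\zeta)}{\bar z_0-\bar\zeta}\ :\ \mu\ge0\text{ a measure on }\mathbb C,\quad \mu(\mathbb C)\le1,\quad \mu|_\Omega\le\frac{2t}{\pi}\Delta Q\,dA\right\}.$$
Then, locally uniformly in $(z_0,\xi,\eta)\in\Omega\times\mathbb C^2$,
$$k^{z_0,1/q}(\xi,\eta)\to S_{\Lambda_t(z_0)}(\xi-\eta).$$
In particular, $q^{-2}\mathcal K(z_0,z_0)\to\pi^{-2}\operatorname{area}\Lambda_t(z_0)$.

Formula (3.1) computes the support function of $\Lambda_t(z_0)$. If $\Omega$ is bounded and $\Delta Q>0$, every sequence with $\max(q,m)\to\infty$ has a subsequence covered by Theorem 1 or Theorem 2.

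**Theorem 3 (complete expansion for fixed $q$).** Fix $q\ge1$ and $z_0\in G$. Put
$$\varepsilon=(2m\Delta Q(w))^{-1/2},\qquad h_w(z)=Q(w)+2\partial Q(w)(z-w)+\partial^2Q(w)(z-w)^2.$$
The following hold as $m\to\infty$, uniformly for $z,w$ in a small disc $V$ about $z_0$.

(a) If $Q$ is $C^{k+2}$ near $z_0$, where $k\ge0$, then
$$\mathcal K(z,w)=\varepsilon^{-2}\Big[e^{m(h_w(z)-Q(z))}\sum_{j=0}^k\varepsilon^jp_j\Big(\frac{z-w}{\varepsilon}\Big)+o(\varepsilon^k)\Big].$$
Here $p_0(\zeta)=\pi^{-1}L^{(1)}_{q-1}(|\zeta|^2)$. The $q$-analytic polynomials $p_j$ depend on $w$ and are given by (4.1).

(b) If $Q$ is $C^4$ near $z_0$, then
$$\mathcal K(w,w)=\frac{2qm}{\pi}\Delta Q(w)+\frac{q^2}{2\pi}\Delta\log\Delta Q(w)+o(1).$$

(c) Let $Q$ be real-analytic near $z_0$, with polarization $Q(z,w)$. There are functions $A_l$ on $V\times V$, $q$-analytic in $z$ and in $\bar w$, such that for every integer $N\ge0$,
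$$K_{q,m}(z,w)=e^{2mQ(z,w)}\sum_{l=1-N}^{q}m^lA_l(z,w)+O\big(m^{-N}e^{mQ(z)+mQ(w)}\big).$$

For $q=2$, part (a) with $k=1$ contains [HH2, Theorem 5.1], including its rate. Part (c) gives the expansion of [HH2, Theorem 9.3] unconditionally, to all orders and for all $q$. Theorems 1 and 3 also hold for Haimi's polynomial spaces (Section 6). Theorem 2 is asserted only for the full space.

The main new results are Theorems 1 and 2. Their proof bounds the spectrum of limit functions and then constructs enough test functions, a plan used by Levin–Lubinsky [LL] and Cronvall–Wennman [CW] in other settings. Here the upper bound comes from circles through $z_0$. The matching lower bound comes from products $\bar Pg$ of two peak functions. Theorem 3 uses perturbation of the Fock model, as in [HKSX] for $q=1$.

## 2. Three lemmas

**Lemma 1.** Let $f$ be $q$-analytic and $h$ holomorphic on $\mathbb D(z,r)$. Suppose that $\Psi(\zeta)\le\operatorname{Re}h(\zeta)+M|\zeta-z|^2$ there, where $M\ge0$, with equality at $\zeta=z$. Then
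$$|f(z)|^2e^{-2\Psi(z)}\le\frac q\pi\Big(\frac q{r^2}+2M\Big)\int_{\mathbb D(z,r)}|f|^2e^{-2\Psi}dA.$$

*Proof.* Let $\alpha\ge0$ and let $F$ be $q$-analytic on the unit disc $\mathbb D$. Its mean over $|\zeta|=\rho$ is $p(\rho^2)$, where $p$ is a polynomial of degree less than $q$ with $p(0)=F(0)$. The $j$-th orthonormal Jacobi polynomial for $(1-x)^\alpha dx$ on $[0,1]$ has squared value $2j+\alpha+1$ at $0$. Summing over $j<q$ gives
$$|F(0)|^2\le\frac{q(q+\alpha)}{\pi}\int_{\mathbb D}|F|^2(1-|\zeta|^2)^\alpha dA, \tag{2.1}$$
with equality for a suitable nonzero radial $F$. Apply this to $F(\zeta)=(fe^{-h})(z+r\zeta)$ with $\alpha=2Mr^2$, and use $(1-|\zeta|^2)^\alpha\le e^{-\alpha|\zeta|^2}$. ∎

For $\Omega=\mathbb D$ and $Q=-\log(1-|z|^2)$, this yields the known formula (compare [HY])
$$\mathcal K(z,z)=\frac{q(q+2m)}{\pi}\Delta Q(z),\qquad \Delta Q(z)=(1-|z|^2)^{-2}. \tag{2.2}$$
At $0$ it is the equality case of (2.1). It transfers to a point $a$ by the unitary involution
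$$f\mapsto(1-|a|^2)^{m+1}\frac{(1-a\bar z)^{q-1}}{(1-\bar az)^{2m+q+1}}\,f\Big(\frac{a-z}{1-\bar az}\Big).$$

Write $f[z,z']=\sum_{j<q}\overline{z'}^{\,j}f_j(z)$. The next lemma uses the classical fact that a polyanalytic function agrees with a meromorphic function on each circle [Ba].

**Lemma 2.** Let $f$ be $q$-analytic and $\Phi$ real and $C^2$ near the closure of $B=\mathbb D(\zeta_0,d)$. Suppose that $|f|\le Me^{q\Phi}$ on $\partial B$. Let $z\in B$ with $\ell=|z-\zeta_0|>0$, and let $z'$ be the reflection of $z$ in $\partial B$. Then
$$|f[z,z']|\le M\exp\Big(q\Phi(z)+q\log\frac d\ell+\frac{2q}\pi\int_B\Gamma(z,\zeta)\Delta\Phi(\zeta)\,dA(\zeta)\Big),$$
where $\Gamma(z,\zeta)=\log\frac{|\zeta-z'|}{|\zeta-z|}-\log\frac d\ell\ge0$ is the Green function of $B$.

*Proof.* The function
$$(\zeta-\zeta_0)^q\sum_{j<q}\Big(\bar\zeta_0+\frac{d^2}{\zeta-\zeta_0}\Big)^jf_j(\zeta)$$
is holomorphic near $\bar B$. Its modulus is $d^q|f|$ on $\partial B$ and $\ell^q|f[z,z']|$ at $z$. Bound its log-modulus by the Poisson integral of $\log(d^qM)+q\Phi$, and apply the Poisson–Jensen formula to $\Phi$. ∎

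For $r>0$, fix $\chi\in C_c^\infty(\mathbb D(0,2r))$ with $0\le\chi\le1$ and $\chi=1$ on $\mathbb D(0,r)$. Put $\psi(z)=|z|^2$ for $|z|\le r$ and $\psi(z)=r^2(1+\log(|z|^2/r^2))$ otherwise. For some $c_r>0$,
$$\Delta\psi=1_{\mathbb D(0,r)},\qquad c_r\log(1+|z|^2)\le\psi(z)\le|z|^2. \tag{2.3}$$

**Lemma 3.** Let $u$ be subharmonic on a domain $D\supset\mathbb D(0,2r)$. Let $h$ be holomorphic on $\mathbb D(0,2r)$, with $\operatorname{Re}h\le u-c$ for $r\le|z|<2r$. For each $N\ge1$ there is a holomorphic function $\chi e^{Nh}+v$ on $D$ with
$$\big\|(1+|z|^2)^{-1}e^{-Nu}v\big\|_{L^2(D)}\le Ce^{-cN}.$$
If $D=\mathbb C$ and $u$ is Lipschitz, then also
$$\big\|(1+|z|^2)^{-1}e^{-Nu}v\big\|_\infty\le CNe^{-cN}.$$
The constants depend only on $\chi$ and, in the second bound, on the Lipschitz constant.

*Proof.* For any subharmonic $\phi$ on $D$, Hörmander's theorem [Hö1, Theorem 4.4.2] solves $\bar\partial v=F$ with
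$$\int|v|^2e^{-\phi}(1+|z|^2)^{-2}dA\le\int|F|^2e^{-\phi}dA.$$
Take $\phi=2Nu$ and $F=-e^{Nh}\bar\partial\chi$. For the second bound use
$$|v(z)|\le C\Big(\rho^{-1}\|v\|_{L^2(\mathbb D(z,\rho))}+\rho\sup_{\mathbb D(z,\rho)}|\bar\partial v|\Big)$$
with $\rho=1/N$. This inequality follows by subtracting the Cauchy transform of $1_{\mathbb D(z,\rho)}\bar\partial v$ and using the mean value property. ∎

## 3. A limit theorem for $q\to\infty$

Let $q=q_n\to\infty$. Let $D_n$ and $D$ be domains containing $0$, let $\Phi_n:D_n\to\mathbb R$ be continuous, and let $\Phi\in C^2(D)$. Assume:

- **(H1)** Each compact subset of $D$ lies in $D_n$ for large $n$. Each $a\notin D$ is a limit of points $a_n\notin D_n$.
- **(H2)** There are subharmonic functions $\varphi_n\le\Phi_n$ on $D_n$. On each open $D'\Subset D$, for large $n$, $\Phi_n$ is $C^2$ and equals $\varphi_n$, and $\Phi_n\to\Phi$ in $C^2(D')$. Also $\Phi_n(0)=\partial\Phi_n(0)=0$.
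- **(H3)** Either $\Delta\Phi(0)>0$, or all $D_n$ lie in a fixed disc.

Put $\sigma=\frac2\pi\Delta\Phi\,dA\ge0$ on $D$. Call a measure $\mu\ge0$ *feasible* if $\mu(\mathbb C)\le1$ and $\mu|_D\le\sigma$. Set
$$\lambda(\mu)=-\int\frac{d\mu(\zeta)}{\bar\zeta},\qquad \Lambda=\text{closure of }\{\lambda(\mu):\mu\text{ feasible}\}.$$
The set $\Lambda$ is convex and contains $0$. It is compact because $\sigma$ has bounded density near $0$.

For $q$-analytic $f\in L^2(D_n,e^{-2q\Phi_n}dA)$, put
$$T_nf(\xi)=q^{-1}f(\xi/q)e^{-q\Phi_n(\xi/q)},$$
extended by zero outside $qD_n$. This is an isometry onto a closed subspace $E_n\subset L^2(\mathbb C)$. Let $k_n$ be the reproducing kernel of $E_n$.

**Proposition 4.** If $\eta_n\to\eta$, then $k_n(\cdot,\eta_n)\to S_\Lambda(\cdot-\eta)$ locally uniformly and in $L^2(\mathbb C)$.

The proof has four steps.

### Step 1. The support function of $\Lambda$

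Let $H(\nu)=\max_{\lambda\in\Lambda}\operatorname{Re}(\nu\bar\lambda)$. For $|\nu|=1$ and $d>0$ put
$$u_\nu(\zeta)=-\operatorname{Re}(\nu/\zeta),\qquad B_{\nu,d}=\mathbb D(-d\nu,d)=\{u_\nu>1/(2d)\}.$$
Then $H(\nu)=\sup\int u_\nu\,d\mu$ over feasible $\mu$. Call $d$ *admissible* for $\nu$ if $\overline{B_{\nu,d}}\subset D$. We claim that
$$H(\nu)=\inf_{d\text{ admissible}}I(\nu,d),\qquad I(\nu,d)=\frac1{2d}+\int_{B_{\nu,d}}\Big(u_\nu-\frac1{2d}\Big)d\sigma. \tag{3.1}$$

The inequality $H\le I$ follows by integrating $u_\nu\le\frac1{2d}+(u_\nu-\frac1{2d})_+$ against a feasible measure.

Conversely, let $d_*>0$ be the supremum of the admissible $d$ with $\sigma(B_{\nu,d})\le1$. If $d_*=\infty$, the feasible measures $\sigma|_{B_{\nu,d}}$ give $I(\nu,d)\le H(\nu)+1/(2d)$ for all $d$, which suffices.

If $d_*<\infty$, put $B_*=B_{\nu,d_*}$. As $d\uparrow d_*$,
$$I(\nu,d)\to\int_{B_*}u_\nu\,d\sigma+\frac{1-\sigma(B_*)}{2d_*}.$$
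This limit equals $\int u_\nu\,d\mu$ for a feasible $\mu$. Indeed, if $\sigma(B_*)=1$, take $\mu=\sigma|_{B_*}$. If $\sigma(B_*)<1$, maximality of $d_*$ gives a point $a\in\partial B_*\setminus D$, and we take $\mu=\sigma|_{B_*}+(1-\sigma(B_*))\delta_a$. This proves (3.1).

### Step 2. Limit functions lie in $PW_\Lambda$

*Claim. Every $L^2$-bounded sequence $F_n=T_nf_n$ has a subsequence converging locally uniformly to an element of $PW_\Lambda$.*

By Lemma 1 with $\Psi=q\Phi_n$, for each compact $Y\subset D$ and large $n$,
$$|f_n|\le C_Y\,q\,e^{q\Phi_n}\quad\text{on }Y. \tag{3.2}$$
Put $\tilde F_n(\xi,\xi')=q^{-1}f_n[\xi/q,\xi'/q]$. This function is holomorphic in $(\xi,\overline{\xi'})$.

Fix $\delta>0$. Admissibility is an open condition, and $H$ and $I(\cdot,d)$ are continuous. By (3.1) and compactness of the unit circle, we can choose radii $d(\nu)$ from a finite set so that $I(\nu,d(\nu))\le H(\nu)+\delta$. We can also arrange that one compact $Y\subset D$ contains a neighbourhood of fixed width of every $B_{\nu,d(\nu)}$.

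Let $\xi'=\xi+\rho\nu$ with $\rho>0$ and $|\nu|=1$. Put $z=\xi/q$, $z'=\xi'/q$ and $d=d(\nu)$. Define $\ell>0$ by $\ell(\ell+\rho/q)=d^2$. Then $z'$ is the reflection of $z$ in the boundary of $B=\mathbb D(z-\ell\nu,d)$. Uniformly for bounded $\xi,\xi'$, we have $\bar B\subset Y$ for large $n$, and
$$\ell-d\to0,\qquad q\Phi_n(z)\to0,\qquad q\log\frac d\ell=\frac q2\log\Big(1+\frac{\rho}{q\ell}\Big)\to\frac\rho{2d}.$$
For nonzero $y\in\mathbb D(-\ell\nu,d)$,
$$0\le q\Gamma(z,z+y)=q\log\Big|1-\frac{\rho\nu}{qy}\Big|-q\log\frac d\ell\le\frac\rho{|y|},$$
and the middle expression tends to $\rho\,(u_\nu(y)-\frac1{2d})$.

Lemma 2 and (3.2) now show that the $\tilde F_n$ are locally uniformly bounded. By dominated convergence they also give
$$\limsup_n|\tilde F_n(\xi,\xi')|\le C_Ye^{\rho I(\nu,d)}\le C_Y\,e^{H(\xi'-\xi)+\delta|\xi'-\xi|}. \tag{3.3}$$

By Montel's theorem, a subsequence converges locally uniformly to a function $\tilde F$ that is entire in $(\xi,\overline{\xi'})$. It satisfies (3.3) for every $\delta$, with a constant depending on $\delta$. Along this subsequence $F_n\to F$ locally uniformly, where $F(\xi)=\tilde F(\xi,\xi)$. Fatou's lemma gives $F\in L^2$.

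The function $(x,y)\mapsto\tilde F(x+iy,\bar x+i\bar y)$ is the entire extension of $F$ from $\mathbb R^2$ to $\mathbb C^2$. The corresponding extension of $e_\lambda$ has modulus $e^{\operatorname{Re}((\xi'-\xi)\bar\lambda)}$. Thus (3.3) is the growth condition in the Paley–Wiener–Schwartz theorem [Hö2, Theorem 7.3.1] for the spectrum of $F$ to lie in $\Lambda+\delta\bar{\mathbb D}$. Since $\delta$ is arbitrary, $F\in PW_\Lambda$.

### Step 3. Every element of $PW_\Lambda$ is a limit

*Claim. $\operatorname{dist}_{L^2}(F,E_n)\to0$ for every $F\in PW_\Lambda$.*

First assume $\Delta\Phi(0)>0$. For $0<\theta\le1$, let $E_n^\theta\subset E_n$ be the image of the functions of degree less than $\theta q$ in $\bar z$. We prove the stronger statement
$$\operatorname{dist}(F,E_n^\theta)\to0\qquad\text{for }F\in PW_{\theta\Lambda}. \tag{3.4}$$

**Reduction to simple measures.** Let $\Lambda'$ be the set of values $\lambda(\mu)$ for measures
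$$\mu=\omega\,dA+\sum_{j=1}^Jt_j\delta_{a_j},\qquad \mu(\mathbb C)<\theta,$$
where $t_j\ge0$, $a_j\notin D$, $0\le\omega\in C_c^\infty(D)$, $\omega(0)>0$, and $\omega<\frac2\pi\Delta\Phi$ on $\operatorname{supp}\omega$.

The set $\Lambda'$ is convex, and its closure contains $\theta\Lambda$. To see the latter, multiply a feasible measure by a number slightly less than $\theta$. Restrict its part in $D$ to a large compact subset of $\{\Delta\Phi>0\}$, mollify, and add a small bump at $0$. Replace its part outside $D$, where $1/\bar\zeta$ is bounded, by finitely many atoms.

By convexity, $\Lambda'$ contains the interior of $\theta\Lambda$. By density and a partition of unity, it suffices to prove the convergence in (3.4) for
$$F=e_\lambda F_0,\qquad F_0=\int a(\kappa)e_\kappa\,dA(\kappa), \tag{3.5}$$
where $\lambda=\lambda(\mu)\in\Lambda'$ and $a$ is smooth and supported in a small disc about $0$. The radius of that disc may depend on $\mu$.

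**Splitting the weight.** Put
$$U(z)=\int\log|1-z/\zeta|\,\omega(\zeta)\,dA(\zeta),\qquad t_0=\int\omega\,dA,\qquad\lambda_0=\lambda(\omega\,dA).$$
The function $U$ is smooth and globally Lipschitz. It satisfies $U(0)=0$, $2\bar\partial U(0)=\lambda_0$, $\Delta U=\frac\pi2\omega$, and $U\le t_0\log(1+|z|)+C$. Let
$$h(z)=\bar\lambda_0z+\partial^2U(0)z^2,\qquad h_n(z)=\partial^2\Phi_n(0)z^2.$$
Since $0<\Delta U(0)<\Delta\Phi(0)$, Taylor's formula and (H2) give $\gamma,r>0$ such that, on $\mathbb D(0,2r)\Subset D$ and for large $n$,
$$U-\operatorname{Re}h\ge\gamma|z|^2,\qquad \Phi_n-U-\operatorname{Re}(h_n-h)\ge2\gamma|z|^2,\qquad\Delta(\Phi_n-U)\ge\gamma. \tag{3.6}$$

Set $W_n=\varphi_n-U-\gamma\psi$. For large $n$, this function is subharmonic on $D_n$. Near $\operatorname{supp}\omega\cup\overline{\mathbb D(0,r)}$ this follows from (H2), (3.6) and the strict bound on $\omega$. Off that set, $U$ and $\psi$ are harmonic. By (2.3), $W_n-\operatorname{Re}(h_n-h)\ge\gamma|z|^2$ on $\mathbb D(0,2r)$, and for large $n$,
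$$e^{-q\Phi_n}\le\frac{e^{-qU}}{1+|z|^2}\cdot\frac{e^{-qW_n}}{1+|z|^2}\quad\text{on }D_n. \tag{3.7}$$

**Two peak functions.** Put $\beta=\gamma r^2$ and let $|\kappa|\le\gamma r/8$. Then $|\kappa z|\le\beta/4$ on $\mathbb D(0,2r)$. Apply Lemma 3 with $N=q$ and $c=3\beta/4$, once to $U$ on $\mathbb C$ and once to $W_n$ on $D_n$. We get holomorphic functions
$$P=\chi e^{q(h+\bar\kappa z)}+v_1,\qquad g=\chi e^{q(h_n-h-\bar\kappa z)}+v_2.$$
The bound on $v_1$ and Liouville's theorem show that $P$ is a polynomial of degree at most $qt_0+2$.

Measure the two terms of $P$ in the supremum norm, weighted by the first factor in (3.7). Measure the two terms of $g$ in $L^2$, weighted by the second factor. Both main terms are $O(e^{\beta q/4})$. The term $v_1$ is $O(qe^{-3\beta q/4})$, and $v_2$ is $O(e^{-3\beta q/4})$. Hence, uniformly in $\kappa$,
$$\Big\|\big(\bar Pg-\chi^2e^{q(h_n+\bar h-h)}e_\kappa(qz)\big)e^{-q\Phi_n}\Big\|_{L^2(D_n)}\le Cqe^{-\beta q/2}. \tag{3.8}$$

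**The atoms.** Choose $a_{j,n}\notin D_n$ tending to $a_j$, and put
$$M_n(z)=\prod_{j=1}^J\left(\frac{1-\bar z/\bar a_{j,n}}{1-z/a_{j,n}}\right)^{\lfloor t_jq\rfloor}.$$
Then $|M_n|=1$ on $D_n$, and $M_n(\xi/q)\to e_{\lambda-\lambda_0}(\xi)$. The function $M_n\bar Pg$ is polyanalytic on $D_n$. Its degree in $\bar z$ is at most $q\mu(\mathbb C)+2$, which is less than $\theta q$ for large $n$.

**Superposition.** Define
$$\Theta_n(\xi)=\big(\chi^2M_n\,e^{q(h_n-\Phi_n)}e^{q(\bar h-h)}\big)(\xi/q).$$
This function has compact support and does not depend on $\kappa$. By (3.6), $|\Theta_n|\le1$. Also $\Theta_n\to e_\lambda$ pointwise. By (3.8),
$$\operatorname{dist}(\Theta_ne_\kappa,E_n^\theta)\le Cq^2e^{-\beta q/2}\qquad(|\kappa|\le\gamma r/8).$$
Distance to a subspace is a continuous seminorm. Integrating against $a(\kappa)$ therefore gives $\operatorname{dist}(\Theta_nF_0,E_n^\theta)\to0$. Since $F_0\in L^2$, dominated convergence gives $\Theta_nF_0\to e_\lambda F_0$ in $L^2$. This proves (3.4), and $\theta=1$ gives the claim.

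**The second case of (H3).** Suppose that all $D_n\subset\mathbb D(0,R)$. Fix $\theta<1$, and put $j=\lfloor(1-\theta)q\rfloor$ and $u=-\log(1-|z|^2/R^2)$. Add $(j/q)u$ to $\Phi_n$ and $\varphi_n$, and add $(1-\theta)u$ to $\Phi$.

The new data satisfy (H1), (H2) and $\Delta\Phi(0)>0$, and their convex set contains $\Lambda$. The map $f\mapsto(1-|z|^2/R^2)^jf$ raises the degree in $\bar z$ by $j$, and shows that the new space $E_n^\theta$ lies in the original $E_n$. So (3.4) gives the claim for $F\in PW_{\theta\Lambda}$. The union of these spaces over $\theta<1$ is dense in $PW_\Lambda$.

### Step 4. Convergence of the kernels

By Lemma 1, $\|k_n(\cdot,\eta_n)\|^2=k_n(\eta_n,\eta_n)$ is bounded. By Step 2, any subsequence of $k_n(\cdot,\eta_n)$ has a further subsequence converging locally uniformly, and hence weakly, to some $k\in PW_\Lambda$.

Given $F\in PW_\Lambda$, Step 3 gives $F_n\in E_n$ with $F_n\to F$ in $L^2$. By Step 2 this convergence is also locally uniform. Therefore
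$$F(\eta)=\lim F_n(\eta_n)=\lim\langle F_n,k_n(\cdot,\eta_n)\rangle=\langle F,k\rangle.$$
So $k=S_\Lambda(\cdot-\eta)$, and the whole sequence converges. Finally $\|k_n(\cdot,\eta_n)\|^2\to k(\eta)=\|k\|^2$, which gives convergence in $L^2$. ∎

## 4. Proof of Theorem 3

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb C,e^{-|\zeta|^2}dA)$ onto the $q$-analytic functions. It commutes with rotations. The $q$-analytic functions of a fixed angular frequency form a finite-dimensional space of polynomials. Hence $\Pi$ maps polynomials in $\zeta,\bar\zeta$ to polynomials. Its reproducing kernel at $0$ is $\pi^{-1}\sum_{j<q}L^{(0)}_j(|\zeta|^2)=p_0(\zeta)$.

Put $b=\Delta Q(w)$. For $1\le j\le k$, let $R_j(\zeta)$ be the term of degree $j+2$ in the Taylor expansion of $b^{-1}(Q-\operatorname{Re}h_w)(w+\zeta)$. Define real polynomials $Y_j$, and then $p_1,\dots,p_k$, by
$$\exp\Big(-\sum_{j=1}^k\varepsilon^jR_j\Big)=\sum_{j\ge0}\varepsilon^jY_j,\qquad p_j=-\Pi\Big(\sum_{i=1}^jY_ip_{j-i}\Big). \tag{4.1}$$
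Set $p=\sum_{j\le k}\varepsilon^jp_j$ and $Y=\sum_{j\le k}\varepsilon^jY_j$. Then $\Pi(Yp)=p_0+O(\varepsilon^{k+1})$, coefficientwise.

### Part (a)

Choose $r$ small and put $V=\mathbb D(z_0,r/4)$. We may assume that, for $w\in V$ and $|z-w|\le2r$, we have $\varphi(z)=Q(z)$, $\Delta Q(z)\ge b/2$, and
$$\tfrac34b|z-w|^2\le Q(z)-\operatorname{Re}h_w(z)\le\tfrac54b|z-w|^2. \tag{4.2}$$
All estimates below are uniform in $w\in V$.

Put $\omega(\zeta)=e^{-2m(Q-\operatorname{Re}h_w)(w+\varepsilon\zeta)}$ and $x=-\log\omega-|\zeta|^2$. For $|\zeta|\le r/\varepsilon$ we have $|x|\le|\zeta|^2/4$ and
$$\Big|x-\sum_{j=1}^k\varepsilon^jR_j\Big|\le\varepsilon^k|\zeta|^{k+2}\delta(\varepsilon|\zeta|),$$
where $\delta$ is bounded and $\delta(0+)=0$. Taylor's formula for $e^{-x}$ gives
$$|\omega-e^{-|\zeta|^2}Y|\le C\varepsilon^k\big(\varepsilon+\delta(\varepsilon|\zeta|)\big)(1+|\zeta|)^Ce^{-3|\zeta|^2/4}.$$

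Let $f\in\mathcal A_{q,m}$ have norm at most $1$, and put $F(\zeta)=\varepsilon\,(fe^{-mh_w})(w+\varepsilon\zeta)$. Then $\int_{|\zeta|<r/\varepsilon}|F|^2\omega\,dA\le1$. Since $\omega^{-1}\le e^{5|\zeta|^2/4}$, Cauchy–Schwarz and dominated convergence give
$$\int_{|\zeta|<r/\varepsilon}F\bar p\,\omega\,dA=\int_{|\zeta|<r/\varepsilon}F\,\overline{Yp}\,e^{-|\zeta|^2}dA+o(\varepsilon^k).$$

Let $n_0$ be a fixed bound for the degree of $Yp$. In the last integral we may replace $F$ by its part $F_0$ with angular frequencies at most $n_0$. This is a $q$-analytic polynomial of bounded degree, with $F_0(0)=F(0)$. Its coefficients are bounded, because $\|F_0\|_{L^2(\mathbb D)}\le\|F\|_{L^2(\mathbb D)}\le C$. We may therefore extend the integral to $\mathbb C$ with exponentially small error, and then replace $Yp$ by $\Pi(Yp)$. The result is $F(0)+o(\varepsilon^k)$.

Define
$$k^\flat(z)=\varepsilon^{-2}p\Big(\frac{z-w}\varepsilon\Big)e^{mh_w(z)}1_{\mathbb D(w,r)}(z).$$
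In the inner product of $L^2(\Omega,e^{-2mQ}dA)$, we have shown that
$$\langle f,k^\flat\rangle=f(w)e^{-mQ(w)}+o(\varepsilon^{k-1})\|f\|,\qquad f\in\mathcal A_{q,m}. \tag{4.3}$$

Apply Lemma 3, centred at $w$, with $N=m$, $h=h_w$, $u=\varphi-\frac b2\psi(\cdot-w)$ and $c=br^2/4$. Let $g$ be the resulting holomorphic function, and put $k^\sharp=\varepsilon^{-2}p((z-w)/\varepsilon)\,g$. By (2.3), the term $\psi$ in the weight absorbs the polynomial growth of $p$. Together with (4.2), this shows that $k^\sharp\in\mathcal A_{q,m}$ and that $\|k^\sharp-k^\flat\|$ is exponentially small in $m$.

Thus (4.3) also holds with $k^\sharp$. Testing it on $f=e^{-mQ(w)}K_{q,m}(\cdot,w)-k^\sharp$ gives
$$\big\|e^{-mQ(w)}K_{q,m}(\cdot,w)-k^\flat\big\|=o(\varepsilon^{k-1}). \tag{4.4}$$
For $z\in V$, this difference is $q$-analytic on $\mathbb D(z,r/2)$. Lemma 1 with $\Psi=mQ$ and $M=O(m)$ proves (a).

### Part (b)

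By (4.1), $p_j$ has parity $(-1)^j$. Hence $\mathcal K(w,w)=2qmb/\pi+p_2(0)+o(1)$.

The number $p_2(0)$ is a linear form in the coefficients of $R_2$ plus a quadratic form in those of $R_1$. These forms depend only on $q$ and are rotation invariant. So
$$p_2(0)=c_1\Delta\log b+c_2|\partial\log b|^2+c_3|\partial^3Q|^2/b^2,$$
where $b$ now denotes the function $\Delta Q$ and the $c_i$ depend only on $q$.

Adding $\operatorname{Re}(cz^3)$ to $Q$ leaves $\mathcal K(w,w)$ unchanged, so $c_3=0$. In the example (2.2) we have $p_2(0)=q^2b/\pi$, $\Delta\log b=2b$ and $|\partial\log b|^2=4|w|^2b$. Thus $c_1=q^2/(2\pi)$ and $c_2=0$.

### Part (c)

The proof of (a) is unchanged if we take $h_w(z)=2Q(z,w)-Q(w)$, which is holomorphic in $z$ and has the same $2$-jet at $w$. Put $E=Q(z)+Q(w)-2\operatorname{Re}Q(z,w)$, which is comparable to $|z-w|^2$. For every $k$,
$$K_{q,m}(z,w)e^{-2mQ(z,w)}=\sum_{j\le k}\varepsilon^{j-2}p_j\Big(\frac{z-w}\varepsilon\Big)+o(m^{1-k/2})e^{mE}. \tag{4.5}$$

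Let $\mathcal R$ be the algebra generated by $w$, $\bar w$, $1/\Delta Q(w)$ and the derivatives of $Q$ at $w$. A monomial of degree $d$ in $p_j$ contributes to (4.5) with the power $m^l$, where $l=(2-j+d)/2$. By parity, $l$ is an integer. Collecting the terms with a given $l$, over all $j$, defines a formal series
$$A_l\in\mathcal R[[z-w,\bar z-\bar w]].$$
It satisfies $\bar\partial_z^qA_l=0$, and all its terms have degree at least $2l-2$.

*We have $\partial_w^qA_l=0$.* Fix $z$, set $w=z+m^{-1/2}\eta$ with $|\eta|<1$, and Taylor expand the coefficients about $z$. The left side of (4.5) then has a uniform asymptotic expansion $\sum m^{l-d/2}A_{l,d}(\eta)$. Here $A_{l,d}$ is the homogeneous part of degree $d$ of $A_l(z,\cdot)$ at $z$.

The left side is annihilated by $\partial_\eta^q$, and this property passes to uniform limits. By induction, the coefficient of each power of $m$ is annihilated too. The terms $A_{l,d}$ in one such coefficient have distinct degrees, so each is annihilated. As $z$ is arbitrary, $\partial_w^qA_l=0$.

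*Each $A_l$ is the Taylor series of a function.* The two equations give $A_l=\sum_{i,j<q}\bar z^iw^jB_{ij}$, where each formal series $B_{ij}$ is annihilated by $\bar\partial_z$ and $\partial_w$. Such a series has the form $\sum_a\beta_a(w)(z-w)^a$ with $\partial\beta_a=(a+1)\beta_{a+1}$. It is therefore the Taylor series of the polarization of $\beta_0\in\mathcal R$.

Shrink $V$ so that $\partial_z\bar\partial_wQ(z,w)\ne0$ near $\bar V\times\bar V$. All these polarizations are then holomorphic in $(z,\bar w)$ there. So $A_l$ is a function that is $q$-analytic in $z$ and in $\bar w$.

*We have $A_l=0$ for $l>q$.* Write $A_l=\sum_{i,j<q}(\bar z-\bar w)^i(z-w)^jC_{ij}$, with $C_{ij}$ holomorphic in $(z,\bar w)$. For $l>q$, the function $A_l$ vanishes to order at least $2q$ on the diagonal. By induction on $i+j$, each $C_{ij}$ vanishes on the diagonal, and hence identically.

Finally take $k=2N+2$. The sum in (4.5) is $\sum_{l=-N}^qm^lA_l$, with each $A_l$ replaced by its Taylor polynomial of degree $2N+2l$. The replacement errors are admissible, because
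$$m^l|z-w|^{2N+2l+1}e^{-mE}=O(m^{-N-1/2}).$$
Absorbing the term $l=-N$ into the remainder proves (c). ∎

## 5. Proofs of Theorems 1 and 2

To prove the stated uniformity, it suffices to treat arbitrary sequences of parameters together with convergent sequences of points.

**Proof of Theorem 2.** Let $z_n\to z_0$. Put $D_n=\Omega-z_n$, $D=\Omega-z_0$, and
$$\varphi_n(\zeta)=\Phi_n(\zeta)=\frac mq\big[Q(z_n+\zeta)-Q(z_n)-2\operatorname{Re}(\partial Q(z_n)\zeta)\big].$$
Then (H1)–(H3) hold, with $\Delta\Phi=t\,\Delta Q(z_0+\cdot)$ and $\Lambda=\Lambda_t(z_0)$. Removing the affine term multiplies the functions by a zero-free entire function. This gives $k_n=k^{z_n,1/q}$, and Proposition 4 applies. ∎

**Proof of (1.3).** Let $z_n\to z_0\in G$, and put $\rho_n=(q/(2m\Delta Q(z_n)))^{1/2}$, which tends to $0$. Take $D_n=(\Omega-z_n)/\rho_n$, $D=\mathbb C$, and
$$\Phi_n(\zeta)=\frac mq\big[Q(z_n+\rho_n\zeta)-Q(z_n)-2\operatorname{Re}(\rho_n\partial Q(z_n)\zeta)\big].$$
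Define $\varphi_n$ by the same formula with $\varphi(z_n+\rho_n\zeta)$ as its first term. Then (H1)–(H3) hold with $\Phi=\frac12|\zeta|^2+\operatorname{Re}(c\zeta^2)$ for some $c$, so $\sigma=dA/\pi$.

In Step 1 we have $d_*=1$, and the mean value property gives
$$H(\nu)=\frac1\pi\int_{\mathbb D(-\nu,1)}u_\nu\,dA=u_\nu(-\nu)=1.$$
Thus $\Lambda=\bar{\mathbb D}$ and $S_\Lambda(\xi)=J_1(2|\xi|)/(\pi|\xi|)$. Since $\rho_n/q=(2qm\Delta Q(z_n))^{-1/2}$, Proposition 4 gives (1.3). ∎

**Proof of (1.2).** Let $z=z_n$ and $w=w_n$ converge in $X$. After passing to a subsequence, $q$ is constant or tends to infinity. Put $s=(2qmb)^{-1/2}$. In both cases the function
$$\xi\mapsto s^2|\mathcal K(w+s\xi,w)|,$$
extended by zero, converges locally uniformly and in $L^2(\mathbb C)$ to a limit independent of $Q$ and $\Omega$. For constant $q$ this is Theorem 3(a) and (4.4) with $k=0$. For $q\to\infty$ it is Proposition 4 as just applied.

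The same holds for the model potential $|\zeta|^2$ on $\mathbb C$ with parameter $mb$. The main term of (1.2) is exactly the modulus of this model's weighted kernel at $(z-w,0)$. This proves (1.2) when $|z-w|/s$ is bounded.

Suppose instead that $|z-w|/s\to\infty$. Use
$$\mathcal K(z,w)=\int_\Omega\mathcal K(z,\zeta)\mathcal K(\zeta,w)\,dA(\zeta).$$
Each factor has $L^2$ norm $O(1/s)$. By the $L^2$ convergence, each has norm $o(1/s)$ outside the disc of radius $|z-w|/2$ about its own base point. The two discs are disjoint, so Cauchy–Schwarz gives $\mathcal K(z,w)=o(s^{-2})=o(qm)$. The same argument applies to the model kernel. ∎

## 6. Sharpness and polynomial spaces

**The range $q=o(m)$ is sharp.** In (2.2), the ratio of $\mathcal K(z,z)$ to the main term of (1.2) is exactly $1+q/(2m)$. So (1.2) fails whenever $q/m\not\to0$. This example satisfies all the hypotheses of [HH2].

**Arbitrary convex shapes occur in Theorem 2.** Let $C$ be a compact convex set with $0$ in its interior. Then
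$$\Omega=\{0\}\cup\{\zeta\ne0:-1/\bar\zeta\notin C\}$$
is a bounded star-shaped domain, and the definition gives $\Lambda_0(0)=C$. So $S_C$ is the scaling limit at $0$ of the unweighted $q$-analytic Bergman kernels of $\Omega$.

**The contact condition is necessary.** Let $q=o(m)$, and suppose that $\mathcal K(z_0,z_0)\ge e^{-o(m)}$ along a sequence $m\to\infty$. Choose $f$ of norm $1$ with $|f(z_0)|^2=K_{q,m}(z_0,z_0)$. The function $u_m(z)=m^{-1}\log|f[z,z_0]|$ is subharmonic on $\Omega$.

Fix a compact subset of $\Omega\cap\mathbb D(z_0,R)$ and a small $d>0$. Each $z\ne z_0$ in this set lies in a disc of radius $d$ whose boundary reflects $z$ to $z_0$. For this disc, $d/\ell\le1+R/d$. Lemmas 1 and 2, with constant weights, give
$$|f[z,z_0]|\le\frac qd\,(1+R/d)^q\exp\Big(m\sup_{\mathbb D(z,3d)}Q\Big).$$
Hence $u_m\le Q+o(1)$ locally uniformly. The upper regularization of $\limsup u_m$ is a subharmonic minorant of $Q$ that equals $Q$ at $z_0$.

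Consequently, suppose (1.2) holds on an open set where $Q$ is $C^2$ and $\Delta Q>0$. Then the largest subharmonic minorant of $Q$ equals $Q$ there, so the set lies in $G$.

**Polynomial spaces.** Let $\Omega=\mathbb C$, and add the requirement $\varphi\le\log(1+|z|)+C$ to the definition of $G$. The resulting set contains the bulk considered in [Ha]. Then Theorems 1 and 3 also hold for the kernel of
$$\mathcal A_{q,m}\cap\operatorname{span}\{\bar z^iz^j:i<q,\ j<N\},\qquad N\ge m-o(m).$$

To prove this, fix $z_0\in G$. Subtract from $\varphi$ the potential $\int\log\frac{|z-\zeta|}{|z_0-\zeta|}\,d\mu(\zeta)$, where $\mu\ne0$ has a small, smooth, nonnegative radial density on a small annulus about $z_0$. This potential is nonnegative and vanishes near $z_0$, and the difference remains subharmonic. So we may assume $\varphi\le(1-c)\log(1+|z|)+C$ for some $c>0$.

The upper bounds and (4.3) hold in every subspace. It remains to check that the test functions lie in the polynomial space. These are $k^\sharp$ in Section 4 and $\bar Pg$ in Step 3, where $M_n=1$ because $D=\mathbb C$.

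Undo the rescaling and the removal of the affine term. In both cases, $g$ is then entire and square integrable against $e^{-2m\varphi}(1+|z|^2)^{-2}dA$. So $g$ is a polynomial of degree at most $(1-c)m+1$. Since $p$ has bounded degree and $\deg P<q$, the test functions lie in the polynomial space for large $m$.

## References

- [AHM] Y. Ameur, H. Hedenmalm, N. Makarov, *Berezin transform in polynomial Bergman spaces*, Comm. Pure Appl. Math. 63 (2010).
- [Ba] M. B. Balk, *Polyanalytic Functions*, Akademie Verlag, 1991.
- [BBS] R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008).
- [Ch] L. Charles, *Landau levels on a compact manifold*, arXiv:2012.14190.
- [CW] J. Cronvall, A. Wennman, *A direct approach to soft and hard edge universality for random normal matrices*, arXiv:2511.18628.
- [Ha] A. Haimi, *Bulk asymptotics for polyanalytic correlation kernels*, arXiv:1305.2030.
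- [HH1] A. Haimi, H. Hedenmalm, *The polyanalytic Ginibre ensembles*, arXiv:1106.2975.
- [HH2] A. Haimi, H. Hedenmalm, *Asymptotic expansion of polyanalytic Bergman kernels*, arXiv:1303.0720.
- [HKSX] H. Hezari, C. L. Kelleher, S. Seto, H. Xu, *Asymptotic expansion of the Bergman kernel via perturbation of the Bargmann–Fock model*, arXiv:1411.7438.
- [Hö1] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
- [Hö2] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
- [Hu] X. Huang, *Polynomial spaces are locally Paley–Wiener: spectral geometry and sampling redundancy*, arXiv:2611.25844.
- [HY] H. Hachadi, E. H. Youssfi, *The polyanalytic reproducing kernels*, arXiv:1901.01278.
- [KL] A. Kroó, D. S. Lubinsky, *Christoffel functions and universality in the bulk for multivariate orthogonal polynomials*, Canad. J. Math. 65 (2013).
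- [LL] E. Levin, D. S. Lubinsky, *Universality limits in the bulk for varying measures*, Adv. Math. 219 (2008).
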